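\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[Unbounded Bergman curvature]{Unbounded Bergman curvature on smooth pseudoconvex domains in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a bounded pseudoconvex domain in $\C^2$ with $C^\infty$ boundary, strongly pseudoconvex except at one point, near which the holomorphic sectional curvature of the Bergman metric takes every value in $(-\infty,2)$. Thus McNeal's boundedness theorem fails without the finite type condition. The Ricci and scalar curvatures are also unbounded below, and the construction works in every dimension $n\geq2$. We show moreover that the holomorphic sectional curvature can be positive near a point of finite type in $\C^2$, and that Kobayashi's upper bound for the Ricci curvature is optimal among strongly pseudoconvex domains.
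\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a bounded domain $\Omega\subset\C^n$, let $H_\Omega(p;X)$, $\Ric_\Omega(p;X)$ and $S_\Omega(p)$ be the holomorphic sectional, Ricci and scalar curvatures of the Bergman metric. They are normalized so that $H\equiv-2/(n+1)$ on the ball. By the classical works of Bergman, Fuks and Kobayashi (cf. \cite{Kobayashi,JP}), one always has
\begin{equation}\label{eq:classical}
H_\Omega<2,\ \ \ \Ric_\Omega<n+1,\ \ \ S_\Omega<n(n+1).
\end{equation}
Lebed' \cite{Lebed} showed that the constant $2$ cannot be lowered when $n\geq2$. There is no universal lower bound. Indeed, Dinew \cite{Dinew} and Zwonek \cite{Zwonek} found infinitely connected planar domains with $\sup H_\Omega=2$ and $\inf H_\Omega=-\infty$.

The curvature behaves much better when the boundary is smooth. Klembeck \cite{Klembeck} proved that $H_\Omega\rightarrow-2/(n+1)$ at the boundary of a strongly pseudoconvex domain. For a smoothly bounded pseudoconvex domain in $\C^2$, McNeal \cite{McNeal} proved that
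\begin{equation}\label{eq:McNeal}
|H_\Omega(p;X)|\lesssim1
\end{equation}
near every boundary point of finite type. Fu \cite{Fu} showed that $H_\Omega$ is even bounded above by a negative constant near the boundary, if $\Omega\subset\C^2$ is in addition a Reinhardt domain of finite type. We refer to \cite{BSY} for non-tangential limits at $h$-extendible points, and to \cite{KimLee,Jaiswal} for Bergman invariants at exponentially flat points of infinite type.

Chen-Lee \cite[Remark 8]{ChenLee} raised the question whether $H_\Omega$ can be unbounded on a bounded pseudoconvex domain with $C^2$ boundary. Herbort \cite{Herbort} gave a smooth example in $\C^3$, in which the Levi form degenerates in two directions. In $\C^2$ an example must have a point of infinite type, in view of \eqref{eq:McNeal}. To our knowledge this case has remained open.

In this paper we settle the two-dimensional case, and show that on smooth domains $H_\Omega$ is subject to no restriction other than \eqref{eq:classical}. Write the points of $\C^n$ as $(z,u,w)\in\C\times\C^{n-2}\times\C$, the variable $u$ being absent when $n=2$. Set $Z:=\partial/\partial z$, and let $\delta_\Omega$ be the Euclidean distance to $\partial\Omega$.

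\begin{theorem}\label{th:smooth}
Let $n\geq2$, and let $\varepsilon(t)>0$ be any function with $\varepsilon(t)\rightarrow0$ as $t\rightarrow0+$. There exists a bounded pseudoconvex domain $\Omega\subset\C^n$ with $C^\infty$ boundary, which is strongly pseudoconvex except at the point $0\in\partial\Omega$ and has the following properties.
\begin{itemize}
\item[$(1)$] Along some sequence of points $p\rightarrow0$, each of $H_\Omega(p;Z)$, $\Ric_\Omega(p;Z)$ and $S_\Omega(p)$ tends to $-\infty$ and is at most
\[
-\varepsilon(\delta_\Omega(p))\left(\log\frac{1}{\delta_\Omega(p)}\right)^4.
\]
\item[$(2)$] Along another sequence of points $p\rightarrow0$, we have $H_\Omega(p;Z)\rightarrow2$ and
\[
2-H_\Omega(p;Z)\leq\frac{1}{\varepsilon(\delta_\Omega(p))}\left(\log\frac{1}{\delta_\Omega(p)}\right)^{-2}.
\]
\end{itemize}
In particular, $H_\Omega(\cdot\,;Z)$ takes every value in $(-\infty,2)$ in each neighborhood of $0$.
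\end{theorem}

\begin{remark}
{\rm The domain is star-shaped and has a plurisubharmonic defining function. Its Levi form has only one zero eigenvalue at $0$. As far as we know, assertion (2) is new for smoothly bounded pseudoconvex domains in every dimension.}
\end{remark}

The proof is based on the unbounded model domains
\begin{equation}\label{eq:model}
D_m:=\left\{\re w+|u|^2+\log|1-z^m|<3\right\},\ \ \ m=2,3.
\end{equation}
Under the map $\xi=1-z^m$, the domain $D_m$ is an $m$-sheeted cover of $\{\re w+|u|^2+\log|\xi|<3\}$, branched along $z=0$. The latter domain carries no square integrable holomorphic $n$-form other than $0$. As a result, the coefficient of $z^{m-1}$ vanishes for every function in the Bergman space $A^2(D_m)$. On nearby bounded domains, the missing linear term ($m=2$) makes the curvature very negative, while the missing quadratic term ($m=3$) brings it close to $2$. We then place truncated copies of $D_2$ and $D_3$ at a lacunary sequence of scales in one smooth boundary.

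The use of models at widely separated scales follows the planar constructions of Dinew and Zwonek, where the models are annuli. The effect of logarithmic poles on the Bergman spaces of unbounded Hartogs and balanced domains was studied by Jucha \cite{Jucha} and Pflug-Zwonek \cite{PZ}.

The same models can be approximated at points of finite type.

\begin{theorem}\label{th:algebraic}
Let $M>0$. Each of the following occurs for some bounded pseudoconvex domain $\Omega\subset\C^2$ with smooth real algebraic boundary, along a curve $p_t\in\Omega$ which tends to a boundary point as $t\rightarrow0+$:
\begin{itemize}
\item[$(1)$] $H_\Omega(p_t;Z)\leq-M$;
\item[$(2)$] $H_\Omega(p_t;Z)\geq2-1/M$.
\end{itemize}
\end{theorem}

These domains are of finite type. Hence no absolute constant works in \eqref{eq:McNeal}, however close to the boundary one goes, and Fu's theorem does not extend beyond Reinhardt domains.

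We do not obtain an upper bound for $|H_\Omega|$ that matches Theorem \ref{th:smooth}/(1), so the following question is left open.

\begin{problem}
Is $|H_\Omega(p;X)|\lesssim1+|\log\delta_\Omega(p)|^4$ on every smoothly bounded pseudoconvex domain in $\C^2$?
\end{problem}

Finally, we consider the other two inequalities in \eqref{eq:classical}. Huang-Li \cite{HuangLi} found an unbounded, non-pseudoconvex domain in $\C^2$ whose Bergman metric is the Fubini-Study metric. If one asks for the Fubini-Study curvature at a single point only, then pseudoconvexity is no obstacle.

\begin{theorem}\label{th:Ricci}
Let $n\geq2$. On the strongly pseudoconvex domains
\[
\Omega_r:=\left\{z\in\C^n;\ |z_1^{n+2}+\cdots+z_n^{n+2}|^2+|z|^2/r^2<1\right\}
\]
we have $H_{\Omega_r}(0;X)\rightarrow2$, $\Ric_{\Omega_r}(0;X)\rightarrow n+1$ and $S_{\Omega_r}(0)\rightarrow n(n+1)$ as $r\rightarrow\infty$, uniformly in $X\neq0$.
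\end{theorem}

\section{Preliminaries}

Let $G\subset\C^n$ be a bounded domain with Bergman kernel $K_G$. The Bergman metric and its curvature tensor are
\[
g_{i\bar j}=\partial_i\partial_{\bar j}\log K_G,\ \ \ R_{i\bar jk\bar l}=-\partial_k\partial_{\bar l}g_{i\bar j}+\sum_{\mu,\nu}g^{\bar\nu\mu}\,\partial_kg_{i\bar\nu}\,\partial_{\bar l}g_{\mu\bar j}.
\]
In an orthonormal frame at $p$ whose first vector is proportional to $X\neq0$, we have
\[
H_G(p;X)=R_{1\bar11\bar1},\ \ \ \Ric_G(p;X)=\sum_jR_{1\bar1j\bar j},\ \ \ S_G(p)=\sum_{i,j}R_{i\bar ij\bar j}.
\]
These quantities are biholomorphic invariants. Regard $X$ as a constant holomorphic vector field, and set
\begin{eqnarray*}
J_0&:=&\sup\left\{|f(p)|^2\right\},\\
J_1&:=&\sup\left\{|Xf(p)|^2;\ f(p)=0\right\},\\
J_2&:=&\sup\left\{|X^2f(p)|^2;\ f(p)=0,\ df(p)=0\right\},
\end{eqnarray*}
where $f$ runs over the unit ball of $A^2(G)$. The next lemma is classical (cf. \cite{Kobayashi,JP}). We recall the proof in order to fix the constants.

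\begin{lemma}\label{lm:Fuks}
We have
\begin{equation}\label{eq:Fuks}
H_G(p;X)=2-\frac{J_0J_2}{J_1^2}
\end{equation}
and
\begin{equation}\label{eq:Ric_S}
\Ric_G(p;X)\leq H_G(p;X)+n-1,\ \ \ S_G(p)\leq H_G(p;X)+n(n+1)-2.
\end{equation}
\end{lemma}

\begin{proof}
Choose an orthonormal basis $\{f_\nu\}_{\nu\geq0}$ of $A^2(G)$ such that $f_\nu(p)=0$ for $\nu\geq1$, $Xf_\nu(p)=0$ for $\nu\geq2$, and $df_\nu(p)=0$ for $\nu>n$. Put $h_\nu:=f_\nu/f_0$. Then $\zeta:=(h_1,\cdots,h_n)$ is a coordinate system centered at $p$, in which
\[
\log K_G=\log|f_0|^2+|\zeta|^2-\frac12|\zeta|^4+\sum_{\nu>n}|h_\nu|^2+O(|\zeta|^6).
\]
Thus $g_{i\bar j}=\delta_{ij}+O(|\zeta|^2)$, and at $p$ we get
\begin{equation}\label{eq:Gauss}
R_{i\bar ij\bar j}=1+\delta_{ij}-\sum_{\nu>n}\left|\frac{\partial^2h_\nu}{\partial\zeta_i\partial\zeta_j}(0)\right|^2.
\end{equation}
At $p$ the vector $X$ equals $(Xf_1(p)/f_0(p))\,\partial/\partial\zeta_1$, so that \eqref{eq:Ric_S} follows. Moreover, $J_0=|f_0(p)|^2$, $J_1=|Xf_1(p)|^2$, and
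\[
J_2=\sum_{\nu>n}|X^2f_\nu(p)|^2=\frac{J_1^2}{J_0}\sum_{\nu>n}\left|\frac{\partial^2h_\nu}{\partial\zeta_1^2}(0)\right|^2.
\]
This gives \eqref{eq:Fuks}.
\end{proof}

Fix once and for all a smooth convex function $\kappa:\R\rightarrow\R$ with $\kappa=0$ on $(-\infty,-1]$, $\kappa'>0$ on $(-1,\infty)$, and $\kappa(t)=t$ for $t\geq1$. For $m\in\{2,3\}$ and $L\geq1$, define
\[
\psi_{m,L}(z):=\kappa\left(\log|1-z^m|+L+1\right),\ \ \ z\in\C.
\]
This is a smooth nonnegative subharmonic function, which vanishes when $|1-z^m|\leq e^{-L-2}$. Since $\kappa(t)\geq t$, it satisfies
\begin{equation}\label{eq:psi}
\psi_{m,L}(z)\geq\log|1-z^m|+L+1,\ \ \ \text{with equality when}\ |1-z^m|\geq e^{-L}.
\end{equation}

\section{Bergman Curvature near the Model Domains}

For $m\in\{2,3\}$ and $L\geq1$, consider the bounded open set
\[
T_{m,L}:=\left\{e^{-L}<|1-z^m|<e^L,\ |u|<1,\ |w|<L+1,\ \re w+\log|1-z^m|<1\right\}.
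\]
It contains the ball of radius $1/4$ centered at $0$. Throughout this section the implicit constants depend only on $n$. We begin with two lemmas. The first is a quantitative form of the missing Taylor coefficient.

\begin{lemma}\label{lm:missing}
Every holomorphic function $f$ on $T_{m,L}$ satisfies
\[
|Z^{m-1}f(0)|^2\lesssim\frac{1}{L^2}\int_{T_{m,L}}|f|^2.
\]
\end{lemma}

\begin{proof}
Write $T:=T_{m,L}$ and $\gamma:=e^{2\pi i/m}$. Since $T$ is invariant under $z\mapsto\gamma z$, we may define
\[
f_*(z,u,w):=\frac1m\sum_{j=0}^{m-1}\gamma^jf(\gamma^jz,u,w),
\]
and we have $\|f_*\|_{L^2(T)}\leq\|f\|_{L^2(T)}$. Along $z=0$, the Taylor series of $f_*$ in $z$ consists of those terms of the series of $f$ whose exponents are congruent to $m-1$ modulo $m$. Hence $f_*/z^{m-1}$ is holomorphic on $T$ and invariant under $z\mapsto\gamma z$. It follows that
\[
f_*(z,u,w)=z^{m-1}F(1-z^m,u,w),\ \ \ F(1,0,0)=\frac{Z^{m-1}f(0)}{(m-1)!},
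\]
where $F$ is holomorphic on
\[
T':=\left\{(\xi,u,w);\ e^{-L}<|\xi|<e^L,\ |u|<1,\ |w|<L+1,\ \re w+\log|\xi|<1\right\}.
\]
The substitution $\xi=1-z^m$ maps $T$ onto $T'$ with $m$ sheets, so that
\begin{equation}\label{eq:descend}
\int_{T'}|F|^2=m\int_T|f_*|^2\leq m\int_T|f|^2.
\end{equation}

Now let $B:=\{(s,u,v);\ |s|<L,\ |u|<1,\ |v|<1\}$ and
\[
\Phi(s,u,v):=(e^s,u,v-s).
\]
Then $\Phi(B)\subset T'$, and the complex Jacobian of $\Phi$ is $e^s$. The map $\Phi$ is injective on $B$. Indeed, if $\Phi(s,u,v)=\Phi(s',u,v')$, then $v-v'=s-s'\in2\pi i\mathbb{Z}$, while $|v-v'|<2$. Applying the mean value inequality to $e^sF\circ\Phi$ on $B$, we obtain
\[
|F(1,0,0)|^2\leq\frac{1}{|B|}\int_B|e^sF\circ\Phi|^2\leq\frac{1}{|B|}\int_{T'}|F|^2.
\]
Since the volume $|B|$ is a constant multiple of $L^2$, the assertion follows from \eqref{eq:descend}.
\end{proof}

The second lemma provides functions in $A^2(D_m)$. It uses the standard Fourier representation on rigid domains (cf. \cite{Haslinger}).

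\begin{lemma}\label{lm:functions}
There are entire functions $h_0(w)=1+O(w^2)$ and $h_1(w)=w+O(w^2)$ such that
\[
z^{m-2}h_j(w)\in A^2(D_m),\ \ \ j=0,1,\ \ m=2,3.
\]
\end{lemma}

\begin{proof}
For $\chi\in C_0^\infty((2/3,1))$, set $h(w):=\int\chi(t)e^{tw}dt$. By Plancherel's theorem,
\[
\int_\R|h(x+iy)|^2dy=2\pi\int|\chi(t)|^2e^{2tx}dt.
\]
We integrate over $x<3-|u|^2-\log|1-z^m|$, and then over $u$ and $z$. This gives
\[
\int_{D_m}|z^{m-2}h(w)|^2=\pi\int|\chi(t)|^2\,\frac{e^{6t}}{t}\left(\frac{\pi}{2t}\right)^{n-2}\left(\int_\C\frac{|z|^{2m-4}}{|1-z^m|^{2t}}\right)dt.
\]
The inner integral converges at the roots of unity because $t<1$, and at infinity because $t>2/3\geq(m-1)/m$. The convergence is uniform on the support of $\chi$, so the right-hand side is finite. Finally, $h(0)=\int\chi$ and $h'(0)=\int t\chi$ can be prescribed arbitrarily.
\end{proof}

\begin{proposition}\label{prop:key}
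There is a constant $c=c(n)>0$ with the following property. Let $L\geq1$, and let $G$ be a bounded domain with
\begin{equation}\label{eq:sandwich}
T_{m,L}\subset G\subset D_m.
\end{equation}
\begin{itemize}
\item[$(1)$] If $m=2$, then $H_G(0;Z)\leq2-cL^4$.
\item[$(2)$] If $m=3$, then $H_G(0;Z)\geq2-c^{-1}L^{-2}$.
\end{itemize}
\end{proposition}

In the proof, $J_0$, $J_1$ and $J_2$ are taken for the domain $G$, with $p=0$ and $X=Z$.

\subsection{Proof of Proposition \ref{prop:key}/(1)}
Let $m=2$. We estimate the three quantities in turn.

(i) The function $h_0(w)$ belongs to $A^2(D_2)$ and equals $1$ at the origin. Since $G\subset D_2$, we have $J_0\gtrsim1$.

(ii) Since $T_{2,L}\subset G$, Lemma \ref{lm:missing} gives $J_1\lesssim L^{-2}$.

(iii) On $D_2$ we have $|(1-z^2)e^w|<e^3$. Hence
\[
f:=\left((1-z^2)e^w-1\right)h_0(w)-h_1(w)
\]
belongs to $A^2(D_2)$. Near the origin, $f=-z^2e^wh_0(w)+O(w^2)$. Thus $f(0)=0$, $df(0)=0$ and $Z^2f(0)=-2$, so that $J_2\gtrsim1$.

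It follows that $J_0J_2/J_1^2\gtrsim L^4$, and it remains to apply \eqref{eq:Fuks}. \qed

\subsection{Proof of Proposition \ref{prop:key}/(2)}
Let $m=3$.

(i) Since $G$ contains the ball of radius $1/4$ centered at $0$, we have $J_0\lesssim1$.

(ii) The function $f:=zh_0(w)$ belongs to $A^2(D_3)$, with $f(0)=0$ and $Zf(0)=1$. Thus $J_1\gtrsim1$.

(iii) Lemma \ref{lm:missing} gives $J_2\lesssim L^{-2}$.

Hence $J_0J_2/J_1^2\lesssim L^{-2}$, and we apply \eqref{eq:Fuks} again. \qed

\section{Proof of Theorem \ref{th:smooth}}

Choose numbers $L_k$ ($k\geq1$) so large that
\begin{equation}\label{eq:L_k}
L_1\geq4,\ \ \ L_{k+1}\geq2kL_k,\ \ \ \text{and}\ \ \ \varepsilon(t)\leq k^{-5}\ \ \text{for}\ \ 0<t\leq e^{-L_k}.
\end{equation}
Let $m_k=2$ for even $k$ and $m_k=3$ for odd $k$. Set
\[
d_1:=1,\ \ \ d_{k+1}:=d_ke^{-4L_k},\ \ \ r_k:=d_ke^{-2L_k},\ \ \ a_k:=e^{-kL_k}.
\]
Since $L_1+\cdots+L_{k-1}\leq L_k$, we have $d_k\geq e^{-4L_k}$ and $r_k\geq e^{-6L_k}$. Define
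\[
P_k(z):=\psi_{m_k,L_k}\left(1+\frac{z}{r_k}\right)+\kappa\left(\frac{|z|^2}{d_k^2}-2\right).
\]
The proof has four steps.

(i) We first sum the functions $P_k$. Each of them is smooth, nonnegative and subharmonic. The second term vanishes for $|z|\leq d_k$ and is strictly subharmonic for $|z|>d_k$. If $|z|\leq d_{k+1}$, then $|z/r_k|\leq e^{-2L_k}$, and hence
\[
\left|1-(1+z/r_k)^{m_k}\right|\leq7e^{-2L_k}\leq e^{-L_k-2},
\]
because $L_k\geq4$. Therefore
\begin{equation}\label{eq:vanish}
P_k(z)=0,\ \ \ |z|\leq d_{k+1}.
\end{equation}
All derivatives of $\kappa$ of positive order are bounded, and $|1-z^m|\geq e^{-L-2}$ on the support of $\psi_{m,L}$. Thus, by the chain rule, for each $l\geq0$ there is a constant $C_l$ such that on every fixed disc $\Delta$
\[
\|P_k\|_{C^l(\Delta)}\lesssim e^{C_lL_k},
\]
with an implicit constant independent of $k$. We may take $C_0=8$. Consequently $\sum a_kP_k$ converges in $C^\infty(\C)$. Moreover, for $k\geq8$,
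\begin{equation}\label{eq:tail}
\sum_{j>k}a_jP_j(z)\lesssim\sum_{j>k}e^{-L_j}\lesssim e^{-L_{k+1}}\leq a_k^2,\ \ \ |z|\leq1.
\end{equation}

(ii) Next we define the domain. Let
\begin{eqnarray*}
\rho_0&:=&\re w+|w|^2+|u|^2+\kappa(|z|^2-2),\\
\rho&:=&\rho_0+\sum_{k\geq k_0}a_kP_k(z)+a_{k_0}|z|^2\left(|u|^2+|w|^2\right),
\end{eqnarray*}
and $\Omega:=\{\rho<0\}$, where $k_0$ is a large integer. The function $\rho_0$ is convex, and takes its minimum $-1/4$ at $q:=(0,0,-1/2)$. The set $E:=\{\rho_0\leq0\}$ is compact, and it contains $\overline\Omega$ since $\rho\geq\rho_0$.

Let $\mathcal{E}$ be the Euler vector field centered at $q$. By convexity, $\mathcal{E}\rho_0\geq\rho_0+1/4$. We fix $k_0$ so large that $\rho-\rho_0<1/8$ and $|\mathcal{E}(\rho-\rho_0)|<1/8$ on $E$. Then $\rho<0$ on $\{\rho_0\leq-1/8\}$, and $\mathcal{E}\rho>0$ on $\{-1/8\leq\rho_0\leq0\}$. Hence each ray from $q$ meets $\{\rho=0\}$ exactly once, and does so transversally. Thus $\Omega$ is a bounded star-shaped domain with $C^\infty$ boundary, $\rho$ is a defining function, and $0\in\partial\Omega$.

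Every term of $\rho$ is plurisubharmonic, and $|u|^2+|w|^2$ is strictly plurisubharmonic in $(u,w)$. If $z\neq0$, then $P_k$ is strictly subharmonic at $z$ for large $k$. If $z=0$, then the complex Hessian of the last term of $\rho$ is $a_{k_0}(|u|^2+|w|^2)|dz|^2$. It follows that $\rho$ is strictly plurisubharmonic on $\C^n\setminus\{0\}$. So $\Omega$ is pseudoconvex, and strongly pseudoconvex except at $0$. By \eqref{eq:vanish}, $\rho(z,0,0)$ vanishes to infinite order at $z=0$, so that $0$ is a point of infinite type.

(iii) Let $k\geq k_0$, and write $m=m_k$, $L=L_k$. Consider the affine automorphism
\[
A_k(z,u,w):=\left(r_k(z-1),\ \sqrt{a_k}\,u,\ a_k(w-L-4)\right).
\]
We claim that $G_k:=A_k^{-1}(\Omega)$ satisfies \eqref{eq:sandwich} when $k$ is large.

All terms of $\rho$ other than $\re w$ are nonnegative. We keep only $\re w$, $|u|^2$ and the first part of $a_kP_k$. By \eqref{eq:psi}, we get on all of $\C^n$
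\begin{eqnarray*}
a_k^{-1}\rho\circ A_k&\geq&\re w-L-4+|u|^2+\psi_{m,L}(z)\\
&\geq&\re w+|u|^2+\log|1-z^m|-3.
\end{eqnarray*}
Hence $G_k\subset D_m$.

Now let $(z,u,w)\in T_{m,L}$, and put $(z',u',w'):=A_k(z,u,w)$. Then $|z|\leq e^L$, so that $|z'|\leq2r_ke^L\leq d_k$. By \eqref{eq:vanish}, we have $P_j(z')=0$ for $j<k$. We also have $\kappa(|z'|^2-2)=0$ and
\[
P_k(z')=\psi_{m,L}(z)=\log|1-z^m|+L+1.
\]
The remaining terms of $\rho$ are small. Indeed, by \eqref{eq:tail} and the definition of $T_{m,L}$,
\[
\sum_{j>k}a_jP_j(z')\lesssim a_k^2,\ \ \ |w'|^2\leq a_k^2(2L+5)^2,\ \ \ |z'|^2|u'|^2\leq d_k^2a_k,
\]
and each of these is $o(a_k)$ as $k\rightarrow\infty$. Therefore
\begin{equation}\label{eq:rescaled}
a_k^{-1}\rho\circ A_k=\re w+|u|^2+\log|1-z^m|-3+o(1)\leq-1+o(1)
\end{equation}
uniformly on $T_{m,L}$. This proves $T_{m,L}\subset G_k$ for large $k$.

(iv) It remains to estimate the curvature at
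\[
p_k:=A_k(0)=\left(-r_k,\ 0,\ -a_k(L_k+4)\right).
\]
Clearly $p_k\rightarrow0$. By \eqref{eq:rescaled}, we have $\delta_\Omega(p_k)\asymp|\rho(p_k)|\asymp a_k$. Together with \eqref{eq:L_k}, this gives for large $k$
\begin{equation}\label{eq:delta}
\log\frac{1}{\delta_\Omega(p_k)}\asymp kL_k,\ \ \ \varepsilon(\delta_\Omega(p_k))\leq k^{-5}.
\end{equation}
The differential of $A_k$ sends $Z$ to $r_kZ$, so that $H_\Omega(p_k;Z)=H_{G_k}(0;Z)$.

If $k$ is even, then Proposition \ref{prop:key}/(1) and \eqref{eq:Ric_S} show that $H_\Omega(p_k;Z)$, $\Ric_\Omega(p_k;Z)$ and $S_\Omega(p_k)$ are all at most $n(n+1)-cL_k^4$. On the other hand, \eqref{eq:delta} implies
\[
\varepsilon(\delta_\Omega(p_k))\left(\log\frac{1}{\delta_\Omega(p_k)}\right)^4\lesssim\frac{L_k^4}{k}.
\]
Hence (1) holds along the large even indices.

If $k$ is odd, then Proposition \ref{prop:key}/(2) gives $0<2-H_\Omega(p_k;Z)\lesssim L_k^{-2}$, while
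\[
\frac{1}{\varepsilon(\delta_\Omega(p_k))}\left(\log\frac{1}{\delta_\Omega(p_k)}\right)^{-2}\gtrsim\frac{k^3}{L_k^2}.
\]
Hence (2) holds along the large odd indices.

Since $\partial\Omega$ is smooth, $0$ has arbitrarily small neighborhoods $U$ with $U\cap\Omega$ connected. The last assertion of the theorem now follows from the continuity of $H_\Omega(\cdot\,;Z)$. \qed

\section{Proof of Theorem \ref{th:algebraic}}

Let $n=2$. Take $m=2$ for (1) and $m=3$ for (2). Fix $L\geq1$ so large that $2-cL^4\leq-M$ and $cL^2\geq M$, where $c$ is the constant in Proposition \ref{prop:key}. Write $\psi:=\psi_{m,L}$. We first replace $\psi$ by a polynomial.

\begin{lemma}\label{lm:polynomial}
There exist an integer $N\geq2$, a constant $c_0>0$ and a real polynomial $\Psi$ on $\C$ of degree $2N$, such that
\[
\Psi\geq\psi+c_0(1+|z|^2)^N,\ \ \ \Psi_{z\bar z}\geq c_0(1+|z|^2)^{N-1}
\]
on $\C$, and $\Psi\leq\psi+1/2$ on $\{|1-z^m|\leq e^L\}$.
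\end{lemma}

\begin{proof}
We have $\psi(z)=\varphi(|1-z^m|^2)$, where $\varphi(x):=\kappa(\frac12\log x+L+1)$. The function $\varphi$ vanishes near $x=0$. The function $b(x):=(x\varphi'(x))'$ is continuous and nonnegative on $[0,\infty)$, and vanishes for $x\geq e^{-2L}$. By the Weierstrass theorem, there is a real polynomial $\beta$ with
\[
b\leq\beta^2\leq b+e^{-2L}/4\ \ \ \text{on}\ \ [0,e^{2L}].
\]
Then $b\leq\beta^2$ on $[0,\infty)$. The polynomial
\[
\widetilde\varphi(x):=\int_0^x\frac{ds}{s}\int_0^s\beta(\tau)^2d\tau
\]
satisfies $\widetilde\varphi\geq\varphi$ on $[0,\infty)$ and $\widetilde\varphi\leq\varphi+1/4$ on $[0,e^{2L}]$. Since $(x\widetilde\varphi')'\geq0$, the function $\widetilde\varphi(|1-z^m|^2)$ is subharmonic. It suffices to take
\[
\Psi(z):=\widetilde\varphi(|1-z^m|^2)+c_0(1+|z|^2)^N,
\]
first with $N$ large and then with $c_0$ small.
\end{proof}

Let $F(z,t):=t^{2N}\Psi(z/t)$. This is a homogeneous real polynomial of degree $2N$ on $\C\times\R$. With $s^2:=|z|^2+t^2$, Lemma \ref{lm:polynomial} gives
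\begin{equation}\label{eq:F}
F\geq c_0s^{2N},\ \ \ F_{z\bar z}\geq c_0s^{2N-2},
\end{equation}
and all second derivatives of $F$ are $O(s^{2N-2})$. For a small constant $\eta>0$, set
\[
\rho(z,w):=\re w+|w|^2+\eta F(z,\im w),\ \ \ \Omega:=\{\rho<0\}.
\]

(i) We check that $\Omega$ is a smoothly bounded pseudoconvex domain. The function $\rho+1/4=|w+1/2|^2+\eta F$ is a sum of two nonnegative terms, homogeneous about the point $(0,-1/2)$, and it vanishes only at that point. Hence $\Omega$ is bounded and star-shaped, and $d\rho\neq0$ on $\partial\Omega$.

Put $\tau:=\eta(|z|^2+(\im w)^2)^{N-1}$. On $\overline\Omega$ we have $\eta F\leq1/4$, so that $\tau\lesssim\eta^{1/N}$ by \eqref{eq:F}. Moreover,
\[
\rho_{z\bar z}\geq c_0\tau,\ \ \ |\rho_{z\bar w}|\leq C\tau,\ \ \ \rho_{w\bar w}\geq1-C\tau,
\]
with $C$ independent of $\eta$. We fix $\eta$ so small that these inequalities make the complex Hessian of $\rho$ positive semidefinite on $\overline\Omega$. Then $\Omega$ is pseudoconvex.

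(ii) For small $t>0$, let $w_t$ be the point near $0$ with $\im w_t=t$ and $\re w_t+|w_t|^2=0$. Set $a:=\eta t^{2N}$ and
\[
A_t(z,w):=(tz,\ w_t+\omega),\ \ \ \omega:=\frac{a(w-L-4)}{1+2\overline{w_t}}.
\]
With $y:=\im\omega/t$, a direct computation gives
\begin{equation}\label{eq:rescaled_F}
a^{-1}\rho\circ A_t=\re w-L-4+\frac{|\omega|^2}{a}+F(z,1+y).
\end{equation}
We claim that $G_t:=A_t^{-1}(\Omega)$ satisfies \eqref{eq:sandwich} when $t$ is small.

On the bounded set $T_{m,L}$ we have $\omega=O(a)$, so that $|\omega|^2/a\rightarrow0$ and $y\rightarrow0$ uniformly as $t\rightarrow0$. Thus the right-hand side of \eqref{eq:rescaled_F} converges uniformly on $T_{m,L}$ to
\[
\re w-L-4+\Psi(z)\leq\re w+\log|1-z^m|-\frac52<-\frac32.
\]
Hence $T_{m,L}\subset G_t$ for small $t$.

For the other inclusion, note that $|\omega|^2/a\geq y^2/(\eta t^{2N-2})$. In view of \eqref{eq:psi} and \eqref{eq:rescaled_F}, it suffices to show that for small $t$
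\begin{equation}\label{eq:outer}
\frac{y^2}{\eta t^{2N-2}}+F(z,1+y)\geq\psi(z),\ \ \ \forall\,z\in\C,\ y\in\R.
\end{equation}
Choose $r_0$ such that $c_0|z|^{2N}\geq\psi(z)$ for $|z|\geq r_0$. For these $z$, \eqref{eq:outer} follows from \eqref{eq:F}. Since $F(z,1)=\Psi(z)>\psi(z)$, there is $y_0>0$ such that $F(z,1+y)\geq\psi(z)$ for $|z|\leq r_0$ and $|y|\leq y_0$. In the remaining case $|z|\leq r_0$, $|y|>y_0$, the first term of \eqref{eq:outer} exceeds $\max_{|z|\leq r_0}\psi$ once $t$ is small. Thus $G_t\subset D_m$.

(iii) The points $p_t:=A_t(0)$ tend to $0\in\partial\Omega$, and $H_\Omega(p_t;Z)=H_{G_t}(0;Z)$. Both assertions now follow from Proposition \ref{prop:key} and the choice of $L$. \qed

\section{Proof of Theorem \ref{th:Ricci}}

Let $Q(z):=z_1^{n+2}+\cdots+z_n^{n+2}$. The domains $\Omega_r$ are circular, and they increase to $\Omega_\infty:=\{|Q|<1\}$. For a homogeneous holomorphic polynomial $P$ of degree $k$, integration in polar coordinates gives
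\begin{equation}\label{eq:polar}
\int_{\Omega_\infty}|P|^2=\frac{1}{2k+2n}\int_{|z|=1}|P|^2|Q|^{-\frac{2k+2n}{n+2}}d\sigma.
\end{equation}
At a zero $z\neq0$ of $Q$, the form $dQ$ is nonzero, and it annihilates the vector $z$ by Euler's identity. Hence the restriction of $Q$ to the unit sphere is a submersion along its zero set.

It follows that \eqref{eq:polar} is finite for $k\leq1$. For $k=2$ it is infinite unless $P$ vanishes on $\{Q=0\}$. This forces $P=0$, because $Q$ is square-free and of degree greater than $2$. By monotone convergence and compactness, $\|P\|_{L^2(\Omega_r)}\rightarrow\infty$ uniformly as $P$ runs over the unit sphere of the space of quadratic forms.

Take $J_0,J_1,J_2$ for $\Omega_r$ at $p=0$, with $r\geq1$ and $|X|=1$. Since $\Omega_r\supset\Omega_1$, we have $J_0\lesssim1$. Testing with linear functions gives $J_1\gtrsim1$. Since $\Omega_r$ is circular, the quadratic part $P$ of any $f\in A^2(\Omega_r)$ satisfies $\|P\|_{L^2(\Omega_r)}\leq\|f\|_{L^2(\Omega_r)}$. Thus $J_2\rightarrow0$ uniformly in $X$, and \eqref{eq:Fuks} gives $H_{\Omega_r}(0;X)\rightarrow2$ uniformly.

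In the notation of \eqref{eq:Gauss}, this says that the $\ell^2$-valued quadratic form given by the Hessians of the functions $h_\nu$ ($\nu>n$) tends to $0$ uniformly on unit vectors. By polarization, so does the associated bilinear form. Hence $R_{i\bar ij\bar j}\rightarrow1+\delta_{ij}$, uniformly over orthonormal frames. Summing over $j$, and then over $i$, gives the other two limits. \qed

\end{document}
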